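# SHARP BOUNDS FOR CORE CURVES OF TRIANGULATED SOLID TORI

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

A solid torus $M=D^2\times S^1$ can be recognised from its meridian disc, or from its *core curve*, which is $\{0\}\times S^1$ up to ambient isotopy. These two objects behave very differently with respect to a triangulation of $M$. In some triangulations, every normal meridian disc has exponentially many pieces. By contrast, Lackenby [4] proved that some core curve always meets each simplex in a bounded number of arcs.

His result has two forms. The first concerns *pre-core curves*, which are simple closed curves in $M$ that become core curves once a collar is attached to $\partial M$. It gives a pre-core curve in the 2-skeleton with at most $10$ straight arcs in each face. The second gives a core curve, transverse to the 2-skeleton, with at most $18$ arcs in each tetrahedron. Building on this, Lackenby and Schleimer [7] found a core curve that is simplicial in the 51st barycentric subdivision. These results and their variants have been applied to satellite knots [5], to the recognition of elliptic manifolds [7] and to triangulation complexity [2, 6]. As far as we know, the constants have not been improved.

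In this paper, we determine the best possible replacements for $10$ and $18$. They are $1$ and $2$.

We work in the PL category. As in [4], a triangulation is a finite collection of tetrahedra with some faces glued in pairs by affine maps. Arcs in a tetrahedron are counted before its faces are glued.

**Theorem 1.1.** *For every triangulation of the solid torus, there is a pre-core curve in the 2-skeleton that meets the interior of each face in at most one straight arc. It avoids the vertices and has only finitely many points on the edges.*

Such a curve must enter some face, so this bound is optimal. We deduce it from the following.

**Theorem 1.2.** *For every triangulation of the solid torus, there is a core curve that avoids the 1-skeleton, meets each face in at most one point, and meets each tetrahedron in at most two arcs. It can be taken to be a polygon, each side of which is the straight segment joining the barycentres of two faces of a tetrahedron.*

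Thus, some core curve follows a closed walk in the dual graph that repeats no edge. One would like the walk to repeat no vertex either, so that the dual graph itself contains a core curve. This is not always possible.

**Theorem 1.3.** *There is a triangulation of the solid torus in which every core curve that avoids the 1-skeleton and is transverse to the faces meets some tetrahedron in at least two arcs. In particular, its dual graph contains no core curve.*

This may be compared with the examples of Burton and He [1], which are one-vertex triangulations of lens spaces in which no edge is a core curve.

Theorem 1.2 also reduces the number of barycentric subdivisions from $51$ to $2$. For partially ideal triangulations, it reduces the bound of $48$ arcs per tetrahedron in [4, Theorem 4.1] to $8$. These consequences are proved in Section 4. We do not know whether these last two bounds are optimal.

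Here is an outline of the proof of Theorem 1.2. The starting point comes from [4]. We cut $M$ along a normal meridian disc $D$ of least complexity, form the parallelity bundle, and apply Brouwer's fixed point theorem. The disc exchange in Claim 2 below is also modelled on an argument there. We depart from [4] in three ways.

First, we cut along the vertex links as well as $D$. This leaves just one piece of each face outside the parallelity bundle, as in the crushing construction of Jaco and Rubinstein [3].

Second, a curve might still cross this piece several times, and an arbitrary shortcut might knot it. We therefore remove the components of the bundle that reach $\partial M$, which leaves a collection of balls. We take all shortcuts within the boundary spheres of these balls, where no knotting can occur.

Third, we do not make the curve run through the fixed point, and we allow it to cross $D$ many times. The fixed point is used only to find a cyclic chain of distinct balls, each joined to the next across a normal square of $D$. The core curve runs once around this chain.

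## 2. Normal surfaces and parallelity bundles

In this section and the next, $T$ is a triangulation of the solid torus $M$, and $T^1$ is its 1-skeleton. We refer to [8] for normal surface theory.

A properly embedded arc in a 3-ball is *trivial* if it is parallel to an arc in the boundary. It is then isotopic, keeping its ends fixed, to any embedded arc in the boundary with the same ends. It stays trivial when another ball is attached along a boundary disc whose interior misses its ends.

Meridian discs are assumed to be in general position with respect to $T$. Following [4], the *complexity* of a meridian disc $D$ is the pair $(|\partial D\cap T^1|,\,|D\cap T^1|)$, and these pairs are ordered lexicographically. The next lemma is essentially Proposition 2.1 and Corollary 2.2 of [4].

**Lemma 2.1.** *Among the meridian discs of least complexity, there is a normal one, $D$. All the crossings of $\partial D$ with any given edge in $\partial M$ have the same sign.*

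*Proof.* Let $D$ have least complexity. Suppose that two consecutive crossings on a boundary edge have opposite signs. The sub-arc $\rho$ of the edge between them is inessential in the annulus obtained by cutting $\partial M$ along $\partial D$. So it is parallel to a sub-arc of $\partial D$. Replacing that sub-arc by $\rho$ and pushing off the edge gives a meridian curve with fewer crossings, which is impossible.

Now normalise $D$ in the usual way. No step increases $|D\cap T^1|$. A step that moves $\partial D$ would require two crossings of opposite sign on a boundary edge. So $\partial D$ stays fixed, and the complexity does not increase. $\square$

Fix this disc $D$. Let $L$ be the union of the vertex links, taken to be normal and disjoint from $D$. Let $L_\partial$ be the union of the links of the boundary vertices, and let $S=D\cup L$.

Cut $M$ along $D\cup L_\partial$ and discard the half-balls containing the boundary vertices. The result is a 3-ball $X$. Its boundary contains the discs $L_\partial$ and two copies $D_+$ and $D_-$ of $D$. To compare a subset of $D_+$ with a subset of $D_-$, we regard both as subsets of $D$.

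The surface $S$ divides the simplices of $T$ into pieces. Ignoring those that contain a vertex, they are as follows.

1. Each edge is divided into *segments*.
2. Each face is divided into *rectangles* between parallel normal arcs, and exactly one *hexagon*. The hexagon contains one segment from each side of the face.
3. Each tetrahedron is divided into *product regions* between parallel normal discs, together with one truncated tetrahedron if it contains no squares, or two truncated prisms if it does.

A truncated prism is bounded by a square, two triangles, two rectangles and two hexagons. Its hexagons meet opposite sides of its square.

The *parallelity bundle* $\mathcal B$ is a regular neighbourhood, in $M$ cut along $S$, of the union of the segments, rectangles and product regions. We view it as a subset of $X$. It is an $I$-bundle in which the segments are fibres, and $\mathcal B\cap\partial M$ is a union of fibres. Each fibre lies in a single edge, face or tetrahedron, where it joins two different points, arcs or discs of $S$. Hence, *the two ends of a fibre are different points of $M$*.

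Removing $\mathcal B$ from a hexagon leaves a smaller hexagon, which we call a *gate*. So each face of $T$ has exactly one gate. The sides of a gate are alternately *horizontal*, lying in $S$, and *vertical*, being fibres of $\mathcal B$.

Removing $\mathcal B$ from a truncated tetrahedron or prism leaves a ball, which we call a *block*. Its boundary consists of gates, *horizontal panels* lying in $S$, and *vertical panels* made of fibres. A tetrahedral block has four gates, four horizontal panels and six vertical panels, one parallel to each edge of the tetrahedron. A prism block is the product of a gate and an interval, and has three panels of each kind. Each vertical panel runs from a vertical side of one gate of its block to a vertical side of another.

A normal arc or disc of $D$ is *exposed on the positive side* if its copy in $D_+$ contains a horizontal side of a gate or a horizontal panel, respectively. Exposure on the negative side is defined in the same way, using $D_-$.

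**Lemma 2.2.** *No normal arc or triangle of $D$ is exposed on both sides. If a square is exposed on both sides, then its two horizontal panels are bands joining the two different pairs of opposite sides of the square.*

*Proof.* An arc or triangle of $D$ is parallel to one of $L$. So, on the side facing the vertex that it cuts off, it is adjacent to a rectangle or product region. A horizontal panel in a square joins two opposite sides. By the first statement, the two panels cannot use the same pair. $\square$

Let $\mathcal B'$ be the union of the components of $\mathcal B$ that meet $\partial M$. A vertical panel or vertical side is *free* if it lies in $\mathcal B'$.

**Lemma 2.3.** *Each component of $\mathcal B'$ is a product $F\times I$, and one of the following holds:*

1. *it runs from $D_+$ to $D_-$;*
2. *it runs from $D_+$ or $D_-$ to $L_\partial$;*
3. *it is a neighbourhood of the only segment of a boundary edge that misses $D$.*

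*Proof.* The component contains a segment of a boundary edge. By Lemma 2.1, the ends of this segment do not both lie in $D_+$, or both in $D_-$. If both lie in $L_\partial$, then the edge misses $D$. No rectangle is then adjacent to the segment, since $L$ has only one arc of each type in a face. This gives (3). Otherwise, the two ends lie in different surfaces among $D_+$, $D_-$ and $L_\partial$. So the $\partial I$-bundle is disconnected, and we obtain (1) or (2). $\square$

Let $E=F\times I$ be a component of $\mathcal B'$. Each component of $F\times\partial I$ lies in one of the discs of $D_+\cup D_-\cup L_\partial$, and meets the boundary of that disc. Consider an annulus in the frontier of $E$ in $X$. Its two boundary curves bound discs in $D_+\cup D_-\cup L_\partial$. The interiors of these discs miss $\mathcal B'$, because every component of $\mathcal B'\cap S$ reaches $\partial M$. The annulus and the two discs bound a ball in $X$, which meets $\mathcal B'$ only in the annulus. We call this ball a *hole* of $E$.

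The product structure on $E$ extends over its holes, giving $\widehat E=\widehat F\times I$, where $\widehat F$ is a disc. The frontier of $\widehat E$ consists of discs properly embedded in $X$, which we call *walls*. Any collection of walls cuts $X$ into balls, and these are arranged in the pattern of a tree.

**Lemma 2.4.** *Let $\mathcal E$ be a union of components of $\mathcal B'$, and let $Y$ be the closure of a component of $X-\mathcal E$. Then $Y$ is a ball, each of $Y_+=Y\cap D_+$ and $Y_-=Y\cap D_-$ is empty or a disc, and $\mathrm{cl}(\partial Y-S)$ is connected.*

*Proof.* This is clear when $Y$ is a hole. Otherwise, $Y$ is one of the balls cut out by the walls of $\mathcal E$. The walls meet the discs of $D_+\cup D_-\cup L_\partial$ in properly embedded arcs. So $\partial Y\cap S$ is a union of disjoint discs, and its complement in the sphere $\partial Y$ is connected.

By Lemma 2.3, each wall meets $D_+$ in at most one arc. Consider a path in $D_+$ joining two points of $Y_+$. Whenever it leaves $Y$ through a wall, it must return through the same wall, and hence through the same arc. Therefore, $Y_+$ is connected. The same applies to $Y_-$. $\square$

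When $\mathcal E=\mathcal B'$, we call these balls *chambers*. The chambers are disjoint in $X$, and each block and each gate lies in one of them. For a chamber $Y$, the connected surface $\mathrm{cl}(\partial Y-S)$ is the union of the free vertical panels in $Y$ and the gates in $Y\cap\partial M$.

The following proposition allows us to cross a chamber without using any face twice.

**Proposition 2.5.** *Let $p$ and $p'$ be points in two different prism blocks of a chamber $Y$. Suppose that each lies on a free vertical panel and in the interior of a square of $D_+\cup D_-$. Then there is a trivial arc $c$ in $Y$ from $p$ to $p'$, lying in the union of the blocks, with the following properties:*

1. *it meets each gate in at most one point, where it crosses transversely;*
2. *it meets each block in the empty set, in one trivial arc, or in two trivial arcs. The last case occurs only in a tetrahedral block, with the two arcs running alongside opposite edges of the tetrahedron.*

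*Proof.* In each block of $Y$, take the union of the free vertical panels and the horizontal panels adjacent to them. Call each component of this union a *patch*. The patches lie in $\partial Y$ and have disjoint interiors.

In a prism block, any two vertical panels are adjacent to a common horizontal panel. The same is true in a tetrahedral block, unless the two panels correspond to opposite edges. So a block has at most one patch, unless it is tetrahedral and its free vertical panels are precisely an opposite pair.

Any two vertical sides of a gate are joined by a horizontal side. Hence, in each block adjacent to a gate, all the free sides of that gate lie in a single patch. We may therefore form a graph with a vertex for each patch in $Y$, and with *one* edge for each gate in $Y$ that has a free side and does not lie in $\partial M$.

This graph is connected. For $\mathrm{cl}(\partial Y-S)$ is connected, free vertical panels meet each other only along free sides, and the three vertical panels adjacent to a gate in $\partial M$ lie in one patch.

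Choose an embedded path in the graph from the patch containing $p$ to the patch containing $p'$. For each of its edges, choose a point in the interior of a free side of the corresponding gate. Join $p$, these points and $p'$ in order, by arcs through the interiors of the patches. In a block with two patches, we take these arcs within the vertical panels. The result is an embedded arc in $\partial Y$. Push its interior slightly into the blocks to form $c$. Then $c$ is trivial in $Y$. Properties (1) and (2) hold because the path uses each edge and each vertex at most once. $\square$

## 3. Proof of the main theorems

*Proof of Theorem 1.2.* A *region* is a non-empty disc $Y_+$ or $Y_-$, where $Y$ is a chamber. We view it as a subset of $D$, but remember its sign and its chamber. Distinct regions of the same sign are disjoint.

The boundary of a region consists of horizontal edges of free vertical panels and horizontal sides of gates in $\partial M$. So, by Lemma 2.2, the boundaries of two regions of opposite sign can meet only in the interiors of squares that are exposed on both sides.

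A *chain* is a sequence of regions $R_0,\dots,R_{m+1}$ such that consecutive regions have opposite signs and intersecting boundaries, and such that $R_0=Y_+$ and $R_{m+1}=Y_-$ for some chamber $Y$. We first show that a chain exists.

Let $\mathcal B_0$ be the union of the components of $\mathcal B'$ that run from $D_+$ to $D_-$. Let $Z$ be the closure of a component of $X-\mathcal B_0$. Either $Z=X$, or its frontier $\mathrm{Fr}\,Z$ is non-empty and consists of fibres joining $D_+$ to $D_-$. In both cases, $Z_+$ and $Z_-$ are discs, by Lemma 2.4. We write $\mathrm{Fr}\,Z_\pm$ for their frontiers in $D$.

*Claim 1.* We may choose $Z$ so that $Z_+\cap Z_-\neq\emptyset$.

The fibres define a homeomorphism $\mathcal B_0\cap D_+\to\mathcal B_0\cap D_-$. For each $Z$, this sends $\mathrm{Fr}\,Z_+$ into the disc $Z_-$, and so it extends over $Z_+$ by a map into $Z_-$. We obtain a continuous map $D\to D$, which has a fixed point by Brouwer's theorem. This point does not lie in $\mathcal B_0\cap D_+$, because the ends of a fibre are different points of $M$. So it lies in $Z_+\cap Z_-$ for some $Z$. This proves the claim, and we fix such a $Z$.

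*Claim 2.* If $\mathcal B_0\neq\emptyset$ and $\mathrm{Fr}\,Z_+\cap\mathrm{Fr}\,Z_-=\emptyset$, then neither of $Z_+$ and $Z_-$ contains the other.

Suppose that $Z_+\subset Z_-$, the other case being symmetric. Then $Z_+$ is disjoint from $\mathrm{cl}(D-Z_-)$. Hence,
$$D'=\mathrm{cl}(D-Z_-)\ \cup\ \mathrm{Fr}\,Z\ \cup\ Z_+$$
is a properly embedded disc in $M$. Modulo 2 and relative to $\partial M$, the difference between $D$ and $D'$ bounds the union of $Z$ and its adjacent half-balls. So $D'$ is a meridian disc. Since $\mathrm{Fr}\,Z$ misses $T^1$, we have $D'\cap T^1\subset D\cap T^1$.

This inclusion is strict. For $\mathrm{Fr}\,Z$ contains a vertical side of a gate, which has an end $x$ on a normal arc $a$ of $D_+$. The part of $a$ between $x$ and one of its ends, $r$, lies in $\mathcal B_0$. So $r\notin Z_+$. On the other hand, $a$ is not exposed on the negative side, and therefore misses $\mathrm{Fr}\,Z_-$. Since $x\in Z_+\subset Z_-$, the whole of $a$ lies in $Z_-$. Thus, $r$ lies in $D\cap T^1$ but not in $D'$.

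After a small perturbation into general position, $D'$ has smaller complexity than $D$. This contradiction proves the claim.

*Claim 3.* Some chamber $Y\subset Z$ meets both $D_+$ and $D_-$ and contains $\mathrm{Fr}\,Z$.

If $Z$ is a hole, then it is itself a chamber. Otherwise, the walls inside $Z$ cut it into a tree of balls. Each ball is either a chamber or $\widehat E$, for some component $E$ of $\mathcal B'-\mathcal B_0$. The balls and walls that meet $D_+$ form a subtree, because $Z_+$ is connected. So do those that meet $D_-$.

No wall inside $Z$ meets both $D_+$ and $D_-$, so the two subtrees share at most one vertex. If they shared none, then some wall disjoint from $D_+\cup D_-$ would separate $Z_+$ from $Z_-$. But by Lemma 2.3, such a wall merely cuts off a neighbourhood of a single segment.

So exactly one ball meets both $D_+$ and $D_-$. It is not of the form $\widehat E$, and so is a chamber $Y$. Each component of $\mathrm{Fr}\,Z$ meets both discs, and hence lies in $Y$. This proves the claim.

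*Claim 4.* There is a chain.

*Case 1.* $\mathrm{Fr}\,Z_+\cap\mathrm{Fr}\,Z_-\neq\emptyset$.

These frontiers lie in $\partial Y_+$ and $\partial Y_-$ respectively. So $Y_+,Y_-$ is a chain.

*Case 2.* $\mathrm{Fr}\,Z_+\cap\mathrm{Fr}\,Z_-=\emptyset$.

We first find an arc $J\subset\partial D\cap Z_+\cap Z_-$ that runs from $Y_+$ to $Y_-$. If $\mathcal B_0$ is empty, then $Z_+=Z_-=D$ and $Y$ is not a hole. So $Y_+$ and $Y_-$ both meet $\partial D$, and any arc of $\partial D$ between them will do.

Suppose that $\mathcal B_0$ is non-empty. Then $Z$ is not a hole. For otherwise $Z_+$ and $Z_-$ would be intersecting discs with disjoint boundaries, and so would be nested, contrary to Claim 2. Hence, $\mathrm{Fr}\,Z_+\cup\mathrm{Fr}\,Z_-$ consists of disjoint arcs, which cut $D$ into discs. Let $W$ be one of these discs that lies in $Z_+\cap Z_-$. If $W$ missed $\mathrm{Fr}\,Z_-$, it would equal $Z_+$, contrary to Claim 2. Similarly, $W$ meets $\mathrm{Fr}\,Z_+$. So, travelling around $\partial W$, we find an arc $J$ of $\partial D$ from $\mathrm{Fr}\,Z_+$ to $\mathrm{Fr}\,Z_-$, as required.

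The first normal arc that $J$ meets is exposed on the positive side, and the last is exposed on the negative side. In particular, $J$ meets $T^1$. Let $r$ be any point of $J\cap T^1$. The two segments incident to $r$ lie in $\mathcal B'$, but not in $\mathcal B_0$. By Lemma 2.3, both end on $L_\partial$. So they are the only segments of their edge.

Let $b$ be any normal arc of $D$ with an end at $r$. The hexagon in the face containing $b$ includes one of these two segments. So $b$ is exposed on exactly one side, and it meets a free side of the gate. Let $R(b)$ be the region containing the horizontal side of the gate in $b$.

Now let $b$ and $b'$ be two sides of a normal disc of $D$ that meet at a corner at $r$. If they are exposed on the same side, then they meet the same horizontal panel, and $R(b)=R(b')$. Otherwise, by Lemma 2.2, the disc is a square whose two horizontal panels are bands joining different pairs of opposite sides. Each band has an edge along a free vertical panel, and these two edges must cross. So $\partial R(b)$ meets $\partial R(b')$.

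Travel along $J$. At each point $r$ of $J\cap T^1$, pass through the normal arcs of $D$ around $r$ in order, from one arc of $\partial D$ to the next. The resulting sequence of regions $R(b)$ starts with $Y_+$ and ends with $Y_-$. After deleting consecutive repetitions, it is a chain. This proves the claim.

Now let $R_0,\dots,R_{m+1}$ be a shortest chain, where we minimise over all choices of its initial chamber. Let $Y^i$ be the chamber of $R_i$, so that $Y^0=Y^{m+1}$. Minimality has two consequences.

1. The regions are distinct, and $\partial R_i\cap\partial R_j=\emptyset$ when $|i-j|\geq2$. Otherwise, we could omit part of the chain.
2. The chambers $Y^0,\dots,Y^m$ are distinct. For a chamber has at most one region of each sign. So, if two of these chambers coincided, a proper sub-sequence or its reverse would be a chain.

Pick a point $q_0\in\partial R_0\cap\partial R_1$. For $1\le i\le m$, let $d_i$ be an arc that starts at $q_{i-1}$ and follows $\partial R_i$ until it first meets $\partial R_{i+1}$. Call its final point $q_i$. By (1), the union $d=d_1\cup\dots\cup d_m$ is an embedded arc in $D$. When $m=0$, we take $d$ to be the point $q_0$.

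Each $q_i$ lies in the interior of a square that is exposed on both sides. That square determines the pair $\{R_i,R_{i+1}\}$, so these squares are distinct. Hence, so are the prism blocks adjacent to them. For $1\le i\le m$, Proposition 2.5 gives an arc $c_i$ in $Y^i$ from $q_{i-1}$ to $q_i$, with both ends in $R_i$. It also gives an arc $c_0$ in $Y^0$ from $q_m\in R_{m+1}$ to $q_0\in R_0$. By (2), the union of these arcs is a simple closed curve $C$ in $M$.

*Claim 5.* $C$ is a core curve.

We first check that $c_0$ is trivial in $X$. If $Y^0$ is not a hole, then $X$ is obtained from it by attaching balls along walls, which preserves triviality. Suppose that $Y^0$ is a hole of $E$. Then $c_0$ is a trivial arc joining its two horizontal discs, and so is isotopic within $Y^0$ to a fibre. It is therefore trivial in $\widehat E$, and hence in $X$. It remains trivial when we restore the half-balls around the boundary vertices.

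Thicken $D$ to $D\times[-1,1]$, with $D_\pm=D\times\{\pm1\}$, so that $C$ contains the arcs $\{q_i\}\times[-1,1]$. For $1\le i\le m$, isotope the trivial arc $c_i$ within $Y^i$ onto the copy of $d_i$ in $R_i$. (If $d_i$ meets $\partial D$, first move it slightly into $R_i$ there.) These isotopies take place in disjoint balls, which miss $c_0$.

The part of $C$ outside $c_0$ now lies in $d\times[-1,1]$, and joins $(q_0,1)$ to $(q_m,-1)$. Since $d$ is embedded, this part may be isotoped to be monotone in the second co-ordinate. Thus, two meridian discs divide $M$ into two balls, and $C$ meets each ball in a trivial arc joining the two discs. Each ball is a product in which this arc is vertical. So $C$ is a core curve, which proves the claim.

*Claim 6.* $C$ is isotopic to a polygon as in the theorem.

The curve $C$ avoids $T^1$. Each face has one gate, and this lies in one chamber. So, by (2) and Proposition 2.5, $C$ meets each face in at most one point.

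Let $\Delta$ be a tetrahedron that meets $C$. If $\Delta$ contains no squares, then it has one block. So $C\cap\Delta$ is either one trivial arc, or two trivial arcs running alongside opposite edges. If $\Delta$ contains squares, then each of its two prism blocks contains at most one arc. When both arcs are present, either a square separates them, or they join at some $q_i$ to form a single trivial arc.

Thus, $C\cap\Delta$ is either a trivial arc joining two different faces, or a pair of arcs separated by a normal square. In the second case, each arc is trivial on its side of the square, and joins the two faces containing the edge of $\Delta$ on that side.

Move each point of intersection with a face to the barycentre of that face. In the second case, also move the separating square to the planar square midway between the two opposite edges. We may then straighten all the arcs, keeping their ends fixed. This proves the claim and the theorem. $\square$

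*Proof of Theorem 1.1.* Let $C$ be the polygon given by Theorem 1.2. Each side $s$ of $C$ joins two faces of a tetrahedron. Let $e(s)$ be the edge of the tetrahedron common to these faces.

Suppose that sides $s$ and $s'$ meet at a corner of $C$ in a face $f$. Then $e(s)$ and $e(s')$ each give a side of the triangle $f$. Call the corner *idle* if they give the same side. Not every corner is idle, because $C$ would then be a null-homotopic loop encircling an edge. Cut $C$ at the corners that are not idle, and call the resulting arcs *runs*.

All the sides $s$ in a run determine the same edge of $T$. Choose a point $p$ in the interior of this edge, using different points for different runs. Cone each side $s$ of the run to the point $p$ in $e(s)$, forming a triangle.

Two such triangles in the same tetrahedron are separated by a planar square. Moreover, each face contains at most one corner of $C$. Hence, the triangles of a run form a disc, which is embedded except that the two ends of the run may coincide. The discs for different runs meet only at ends of runs.

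Push each run across its disc. This is an isotopy in the manifold obtained by attaching a collar to $M$, so the result is a pre-core curve. It lies in the 2-skeleton, and enters only those faces that contained a non-idle corner. In each such face, it consists of two straight segments from the barycentre to points on two different sides. Isotope these, within the face, onto the straight arc between the two points. $\square$

## 4. Barycentric subdivisions and partially ideal triangulations

**Theorem 4.1.** *For every triangulation of the solid torus, the 1-skeleton of the second barycentric subdivision contains a core curve.*

*Proof.* Consider a side of the polygon in Theorem 1.2, joining the barycentres $b$ and $b'$ of two faces of a tetrahedron $\Delta$. Let $y$ be the midpoint of their common edge $e$, and let $z$ be the barycentre of $\Delta$. Replace the side by the path whose vertices are, in order, $b$, the barycentres of $byz$, $yz$ and $b'yz$, and $b'$.

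This path is simplicial in the second barycentric subdivision. It is embedded and planar, and lies strictly on the same side as $e$ of the planar square midway between $e$ and the opposite edge. So these replacements do not change the isotopy class of the polygon. $\square$

Some subdivision is necessary, since all the edges of the one-tetrahedron solid torus lie in its boundary. We have not been able to decide whether one subdivision always suffices.

We now pass to more general decompositions. A *trivial tangle* in a ball is a collection of arcs that are simultaneously parallel to disjoint arcs in the boundary.

**Theorem 4.2.** *Suppose that the solid torus is obtained from finitely many convex polyhedra by gluing faces in pairs by affine maps. Then it has a core curve that avoids the edges, meets each $k$-sided face in at most $k-2$ points, and meets each polyhedron in a trivial tangle.*

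*Proof.* Divide each $k$-sided face into $k-2$ triangles using diagonals, compatibly with the gluings. Then cone each polyhedron $P$ from an interior point. Let $C$ be the polygon that Theorem 1.2 provides for this triangulation. The bound for faces is immediate.

Project $C\cap P$ radially from the cone point to $\partial P$. In each triangle of $\partial P$, a side of $C$ projects to a segment joining the midpoints of two sides, or to a segment joining the barycentre to the midpoint of a side. When two sides of $C$ lie over the same triangle, there is one of each kind, and they use different midpoints. Their images are then disjoint. Each midpoint is the image of at most one point of $C\cap P$. So the projection is injective on $C\cap P$, and the radial segments sweep out the required parallelism. $\square$

A *truncated partially ideal triangulation*, as in [4], is such a decomposition into tetrahedra with some vertices truncated, where the truncation triangles form the boundary of the manifold. The other four faces of each truncated tetrahedron have at most six sides. This gives the following.

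**Corollary 4.3.** *For every truncated partially ideal triangulation of the solid torus, some core curve meets each face in at most $4$ points, and each truncated tetrahedron in a trivial tangle of at most $8$ arcs.*

## 5. Examples

In this section, we prove Theorem 1.3. Call a simple closed curve in a triangulated 3-manifold *tight* if it avoids the 1-skeleton, is transverse to the faces, and meets each tetrahedron in at most one arc. We construct a triangulation of $S^3$ with a face $f$ such that every tight curve passing once through $f$ is knotted. We then insert this triangulation into a solid torus.

Start with a sphere made of two triangles $\tau$ and $\tau'$, with vertices $u$, $v$ and $w$. Open up each of the three edges into a bigon. From the bigons for $uv$, $vw$ and $wu$, remove the interiors of discs bounded by loops based at $u$, $v$ and $w$ respectively. What remains of each bigon is a triangle. We obtain a pair of pants $\Sigma$, divided into five triangles, with one vertex on each boundary component.

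Let $N=\Sigma\times S^1$, where $S^1=[0,1]/(0\sim1)$. This is divided into five prisms. For each edge $e$ of $\Sigma$, including the three boundary loops, thicken the square $e\times[0,1]$ into a tetrahedron $\sigma_e$ with the same four corners. Two faces of $\sigma_e$ form one side of the square, divided along a diagonal. The other two form the other side, divided along the other diagonal. The boundary of each prism is now triangulated, and we cone it from an interior point.

This triangulates $N$. Each boundary torus has one vertex and two triangles, and both triangles belong to the same tetrahedron $\sigma_e$.

Let $t\in H_1(N)$ be the class of the $S^1$ factor. Let $h_u$, $h_v$ and $h_w$ be the classes of the boundary components of $\Sigma\times\{0\}$, oriented so that $h_u+h_v+h_w=0$. Dehn fill the tori containing $v$ and $w$ along the slopes $h_v-6t$ and $h_w-6t$. Each slope meets the $S^1$ factor once. So the result is a circle bundle over a disc, that is, a solid torus $V$. The group $H_1(V)$ is generated by $t$, and in it
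$$h_v=h_w=6t,\qquad h_u=-12t.$$
Attach a trefoil exterior to $V$ so as to form $S^3$, with $V$ a regular neighbourhood of the trefoil.

Extend the triangulation of $N$ over the three attached pieces. This is possible because any two triangulations of a torus are related by isotopy and Pachner moves, and each move can be realised by attaching a tetrahedron. The vertices $u$, $v$ and $w$ remain distinct. So the face $f=\tau\times\{0\}$ is an embedded disc in $S^3$.

**Lemma 5.1.** *If $K$ is a tight curve in this triangulation that meets $f$ exactly once, then $\pi_1(S^3-K)$ is non-abelian.*

*Proof.* Suppose that $K$ crosses a component of $\partial N$. This torus is separating, so there are at least two crossings. They must be the two ends of the single arc of $K$ in the adjacent tetrahedron $\sigma_e$. Then $K$ misses the other two faces of $\sigma_e$, and cannot reach $f$. Therefore, $K$ lies in $N$.

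Write $[K]=kt+h$ in $H_1(N)$, where $h=\alpha h_u+\beta h_v+\gamma h_w$. By tightness, the algebraic intersection number of $K$ with each of the five triangles of $\Sigma\times\{0\}$ is $0$ or $\pm1$. So $|k|\le5$.

Let $e$ be a side of $\tau$. The algebraic intersection number of $K$ with the annulus $e\times S^1$ is $\pm1$ if $K$ passes through $\sigma_e$ from one side of the square to the other, and is $0$ otherwise. Up to sign, these three numbers are $\alpha-\beta$, $\beta-\gamma$ and $\gamma-\alpha$. Hence, $h$ is one of $0$, $\pm h_u$, $\pm h_v$ and $\pm h_w$.

If $h\neq0$, then the class of $K$ in $H_1(V)$ is $(k\pm6)t$ or $(k\pm12)t$. If $h=0$, then $K$ stays within the union of $\tau\times S^1$ and its three adjacent tetrahedra $\sigma_e$. It then meets $\Sigma\times\{0\}$ only in $f$, and so $k=\pm1$.

In every case, $K$ is non-zero in $H_1(V)$. So $\partial V$ is incompressible in $V-K$. It is also incompressible in the trefoil exterior. Hence, $\pi_1(S^3-K)$ contains the trefoil group. $\square$

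*Proof of Theorem 1.3.* Cut $S^3$ along $f$. This gives a triangulated 3-ball $Q$ whose boundary consists of two triangles, $f'$ and $f''$. Glue the two ends of a triangulated prism $f\times[0,1]$ to $f'$ and $f''$, using the natural identifications. The resulting manifold $M$ is obtained from $f\times S^1$ by thickening a meridian disc into the ball $Q$. So it is a solid torus, in which $f'$ and $f''$ are meridian discs.

Suppose that $M$ has a tight core curve $C$. It meets each of $f'$ and $f''$ at most twice, and with algebraic intersection number $\pm1$. So it meets each exactly once. The arc $C\cap Q$ therefore closes up, after an adjustment of its ends, to a tight curve $K$ in $S^3$ that meets $f$ once. By Lemma 5.1, the group $\pi_1(Q-C)\cong\pi_1(S^3-K)$ is non-abelian.

The punctured discs $f'-C$ and $f''-C$ are $\pi_1$-injective on both sides, because a meridian of an arc in a ball has infinite order in the homology of its complement. So $\pi_1(M-C)$ is obtained from $\pi_1(Q-C)$ by an amalgamated product followed by an HNN extension, and therefore contains it. But $\pi_1(M-C)\cong\mathbb Z^2$, since $C$ is a core curve. This contradiction shows that no core curve is tight.

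Finally, every simple closed curve in the dual graph is tight, so none of them is a core curve. $\square$
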